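\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\nuBS}{\nu_{\mathrm{BS}}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Improved Classification Rates\\ for Localized SVMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blaschzyk and Steinwart stated that localized support vector machines with Gaussian kernels and hinge loss learn at the rate $n^{-\beta\kappa(1+\nu)+\varepsilon}$ under margin conditions, where $n^{-\nu}$ is the cell radius. We give a short and elementary proof of this rate, with a power of $\log n$ in place of $n^{\varepsilon}$. We apply one exponential moment bound to a finite net on each cell, at a noise level adapted to that cell, and add up the results. No empirical process theory and no splitting into near and far regions are needed. The original statement requires two corrections. Its range of $\nu$ is too large for some values of the margin exponents, and a volume estimate used in its proof, which holds for convex supports, has to be assumed for general ones. Counterexamples show that both corrections are necessary. Given the volume estimate, our proof covers every choice of the parameters for which the original statement is true.
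\end{abstract}

\section{Introduction}

Training a support vector machine (SVM) becomes expensive when the sample is large. Localized SVMs lower the cost by cutting the input space into small cells and training one SVM per cell. \citet{MS16} showed for the least squares loss that the learning rates of a global SVM survive this localization, and \citet{TBMS17} did the same for the hinge loss. \citet{HS21} treated data-dependent partitions, using the same hyperparameters on all cells.

Rates in classification are usually derived from margin conditions, such as the noise condition of \citet{MT99} and the conditions in \citep{SS07} and \citep[Chap.~8]{SC08}, which involve the distance to the decision boundary. \citet{BS19} discovered that under such conditions localization can improve the known rates, since narrow kernels are needed only on the few cells that contain both classes. Following their work on histograms \citep{BS18}, they split the input space into regions near to and far from the decision boundary. They then derive an oracle inequality and a rate on each of three regions. These rest on entropy numbers of direct sums of Gaussian kernel spaces and on \citep[Theorem~7.23]{SC08}, whose proof uses Talagrand's inequality, peeling and Rademacher averages.

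In this paper we prove their rate from first principles. A single inequality, valid on every cell, bounds the estimation error by $(\text{effective dimension})/(nt)$ plus a penalty for the points at which $|2\eta-1|<t$, where $\eta$ is the posterior probability. We choose the level $t$ separately on each cell and sum. The proof occupies Sections~\ref{sec:mainproof}--\ref{sec:approx}.

The main theorem of \citep{BS19} cannot be proved exactly as printed, because it is false for some parameters. For a distribution with uniform marginal on the unit disc it promises the rate $n^{-3/7+\varepsilon}$, whereas the excess risk is at least of order $n^{-9/28}$ with fixed positive probability. We therefore determine the parameters for which the statement is true, prove it for all of them, and disprove it for all others. Throughout, we assume a volume estimate that \citep{BS19} presents as a consequence of its geometric assumption. We prove this estimate for convex supports and show that it cannot be dropped in general. All our comments refer to the 2019 arXiv version; we have not compared the text of the later journal version. We do not treat the accompanying result on adaptivity.

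The individual tools are known. Exponential bounds over a finite class go as in \citep[Theorem~7.2]{SC08}, and supremum norm nets for clipped SVMs appear in \citep{CWYZ04}. Splitting the variance at a noise level is the standard use of the noise condition \citep{T04,SS07}, and Gaussian smoothing of the Bayes classifier comes from \citep{SS07}. The covering bound is due to \citet{VZ09} and \citet{K11}, and \citet{HS20} used such bounds to replace $n^\varepsilon$ by logarithms. Counting cells by volume, and improving the variance bound away from the decision boundary, are ideas of \citep{BS18,BS19}. Our lower bound is a two-point argument as in \citep[Chap.~2]{T09}. What we add is the cell-dependent level, which shortens the proof and yields the correct range of cell sizes, and the counterexamples.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:rates} states the results and compares them with earlier ones. Section~\ref{sec:proofs} contains the proofs, and the Appendix verifies the volume estimate for convex supports.

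\section{Preliminaries}\label{sec:pre}

Let $B_r(z)$ be the closed Euclidean ball in $\R^d$ with center $z$ and radius $r$, and let $B:=B_1(0)$. The data $D=((x_1,y_1),\dots,(x_n,y_n))$ are drawn independently from a distribution $P$ on $B\times\{-1,1\}$, whose marginal $P_X$ has support $X$. We fix a version $\eta\colon X\to[0,1]$ of $P(y=1\mid x)$ and write
\[
h:=|2\eta-1|,\qquad f^*:=\sign(2\eta-1),\qquad \ell:=1+\log n ,
\]
where $\sign 0:=1$. The sets on which $2\eta-1$ is positive, negative and zero are denoted by $X_1$, $X_{-1}$ and $X_0$. We use the following partitions and kernels.

\begin{itemize}
\item[\textbf{(A)}] The measurable cells $A_1,\dots,A_m$ partition $B$, and $m\le(16/r)^d$. There are $z_j\in B$ with $A_j\subset B_r(z_j)$ and $\|z_i-z_j\|\ge r/2$ for $i\ne j$.
\item[\textbf{(H)}] $H_j$ is the reproducing kernel Hilbert space (RKHS) on $A_j$ of the Gaussian kernel $\exp(-\gamma_j^{-2}\|x-x'\|^2)$.
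\end{itemize}

Let $L(y,t):=\max\{0,1-yt\}$ be the hinge loss. For $\lambda_j>0$, the SVM on $A_j$ is the unique minimizer
\begin{equation}\label{eq:svm}
f_{D,j}:=\argmin_{f\in H_j}\ \lambda_j\|f\|_{H_j}^2+\frac1n\sum_{i:\,x_i\in A_j}L(y_i,f(x_i)),
\end{equation}
see \citep[Chap.~5.1]{SC08}. The clipped localized SVM $\bar f_D$ equals $\max\{-1,\min\{1,f_{D,j}\}\}$ on $A_j$. Clipping does not increase the loss. For $|f|\le1$ we have $L(y,f(x))=1-yf(x)$, so the excess hinge risk of $f$ is $\Ex(f)=\sum_j\Ex_j(f)$, where
\[
\Ex_j(f):=\int_{A_j}(2\eta-1)(f^*-f)\,dP_X=\int_{A_j}h\,|f-f^*|\,dP_X .
\]
It dominates the excess classification risk of $\sign f$, since $|f-f^*|\ge1$ wherever $\sign f\neq f^*$.

We need one fact about kernels \citep[Theorem~4.21]{SC08}. If a kernel equals $\langle\Phi(x),\Phi(x')\rangle$ for a map $\Phi$ into a Hilbert space, then its RKHS consists of the functions $\langle c,\Phi(\cdot)\rangle$, and the norm of such a function is the least $\|c\|$ among its representations.

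The geometric assumption of \citep{BS19} is the following, where $\partial_X$ denotes the boundary relative to $X$.
\begin{itemize}
\item[\textbf{(G)}] $X_0=\partial_XX_1=\partial_XX_{-1}$. This set has positive $(d-1)$-dimensional Hausdorff measure and is a Lipschitz image of a bounded subset of $\R^{d-1}$ (a finite set if $d=1$).
\end{itemize}
Under (G), the distance to the decision boundary is
\[
\Delta(w):=\max\{\dist(w,X_1),\dist(w,X_{-1})\},\qquad w\in\R^d .
\]
This function is $1$-Lipschitz and at most $2$ on $B$. It vanishes on $X_0$, and on $X_{\pm1}$ it is the distance to the opposite class. Thus it extends the function $\Delta_\eta$ of \citep{BS19} from $X$ to $\R^d$. The volume estimate mentioned in the introduction reads as follows.
\begin{itemize}
\item[\textbf{(T)}] There are $c_{\mathrm T},\delta^*>0$ such that $\vol(\{w\in\R^d:\Delta(w)\le\delta\})\le c_{\mathrm T}\delta$ for all $\delta\in(0,\delta^*]$.
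\end{itemize}
In \citep{BS19} this estimate is quoted as a consequence of (G) and applied to the balls $B_r(z_j)$, and its constant $\delta^*$ enters the main theorem. It does follow from (G) if $X$ is convex (Lemma~\ref{lem:convex}), but not in general (Example~\ref{ex:strips}).

Finally, $P$ has margin-noise exponent (MNE) $\beta\in(0,\infty)$, noise exponent (NE) $q\in[0,\infty]$ and lower control (LC) $\zeta\in[0,\infty)$ if there are positive constants such that, for all $t>0$,
\[
\int_{\{\Delta<t\}}h\,dP_X\le(c_{\mathrm{MNE}}t)^\beta,\qquad
P_X(h<t)\le(c_{\mathrm{NE}}t)^q,\qquad
\Delta^\zeta\le c_{\mathrm{LC}}h\quad P_X\text{-a.s.}
\]
The value $\beta=\infty$ is formally allowed in \citep{BS19}, but then no $\nu>0$ is admissible there and the exponent $\beta\kappa=\infty\cdot0$ is undefined. Such a distribution has every finite MNE, and our results apply to each of them.

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $d$ and on the exponents and constants in the assumptions. In particular, $C$ does not depend on $n$, on the cell, or on the confidence level. We write $a\simeq b$ if $a\lesssim b\lesssim a$.

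\section{Classification Rates}\label{sec:rates}

\subsection{Learning Rates for Localized SVMs}

With $\theta:=1/(q+1)\in[0,1]$ we define
\[
\kappa:=\frac1{\beta(1+\theta)+d}=\frac{q+1}{\beta(q+2)+d(q+1)},\qquad
\omega:=1+\theta\Bigl(1-\frac1{\max\{1,\zeta\}}\Bigr),
\]
\[
\nu^*:=\min\Bigl\{\frac{\kappa}{1-\kappa},\ \frac{1-\omega\beta\kappa}{\omega\beta\kappa+d}\Bigr\}.
\]
The cells that contain both classes are indexed by
\[
J_1:=\{j: P_X(A_j\cap X_1)>0\text{ and }P_X(A_j\cap X_{-1})>0\}.
\]
On these cells $\Delta\le2r$, so $J_1$ is the set called $J_{N_1}$ in \citep{BS19}.

\begin{theorem}\label{thm:main}
Let $P$ have MNE $\beta$, NE $q$ and LC $\zeta$, and let (G) and (T) hold. Let $0\le\nu\le\nu^*$ and $\sigma\ge1$. Assume (A) with $r=n^{-\nu}$ and (H), and choose
\[
\gamma_j\simeq(r/n)^\kappa\ \text{ for } j\in J_1,\qquad \gamma_j\simeq r\ \text{ for } j\notin J_1,\qquad \lambda_j\simeq n^{-\sigma}\ \text{ for all } j.
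\]
Then, for all $n\ge1$ and $\tau\ge1$, with probability at least $1-e^{-\tau}$,
\[
\Ex(\bar f_D)\lesssim\tau\,(1+\log n)^{d+2}\,n^{-\beta\kappa(1+\nu)} .
\]
\end{theorem}

\begin{remark}\label{rem:exponents}
Put $\gamma:=(r/n)^\kappa$ and $T:=\gamma^\beta=n^{-\beta\kappa(1+\nu)}$. The definition of $\kappa$ and the two constraints in $\nu\le\nu^*$ say, respectively, that
\begin{equation}\label{eq:three}
\frac{r\gamma^{-d}}{n}=T^{1+\theta},\qquad \gamma\le r,\qquad \frac{r^{-d}}n\le T^\omega .
\end{equation}
For $\nu=\kappa/(1-\kappa)$ we have $\gamma=r$, and the last inequality becomes $\beta(1+\theta)-1\ge\omega\beta$. Hence $\nu^*=\kappa/(1-\kappa)$ if and only if $\beta\ge(q+1)\max\{1,\zeta\}$. In this case the best exponent in Theorem~\ref{thm:main} is
\[
\frac{\beta(q+1)}{\beta(q+2)+(d-1)(q+1)} .
\]
\end{remark}

The factor $\omega$ does not appear in \citep{BS19}. The next theorem shows that it cannot be improved, whatever hyperparameters are used.

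\begin{theorem}\label{thm:lower}
Let $q<\infty$ and $\zeta>1$, and let $\nu^*<\nu\le\kappa/(1-\kappa)$ with $\nu<1/d$. Then there are $b<\beta\kappa(1+\nu)$, $c>0$ and a distribution $P$ with $X=B$ that satisfies (G) and (T), has MNE $\beta$, NE $q$ and LC $\zeta$, and has the following property. For all large $n$, all partitions satisfying (A) with $r=n^{-\nu}$, and all non-random $\lambda_j,\gamma_j>0$, we have $\Ex(\bar f_D)\ge cn^{-b}$ with probability at least $1/7$.
\end{theorem}

Theorem~\ref{thm:main} is obtained by summing the following inequality over the cells. It says that, up to logarithms, the SVM on $A_j$ behaves like a model with $(1+r/\gamma_j)^d$ parameters. No margin condition is involved.

\begin{lemma}[Oracle inequality on a cell]\label{lem:oracle}
Assume (A), (H) and $\lambda_j\simeq n^{-\sigma}$. Fix $f_0\in H_j$ with $|f_0|\le1$, a level $t\in(0,1]$, and $u\ge1$. Then, with probability at least $1-e^{-u}$,
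\[
\Ex_j(\bar f_D)\lesssim\Ex_j(f_0)+\lambda_j\|f_0\|_{H_j}^2+t\,P_X(A_j\cap\{h<t\})+\frac{(1+r/\gamma_j)^d\,\ell^{d+1}+u}{nt}.
\]
\end{lemma}

The third term vanishes as long as $t$ does not exceed the essential infimum of $h$ on $A_j$. By LC, this allows large levels $t$ away from the decision boundary. It remains to choose $f_0$ and to count the cells near the boundary.

\begin{lemma}[Approximation error]\label{lem:approx}
Assume (A), (H), (G) and MNE $\beta$, and let $\gamma_j\le\bar\gamma$ for all $j\in J_1$. Then there are $f_{0,j}\in H_j$ with $|f_{0,j}|\le1$ such that
\[
\|f_{0,j}\|_{H_j}^2\lesssim(1+r/\gamma_j)^d\,\ell^d
\qquad\text{and}\qquad
\sum_{j=1}^m\Ex_j(f_{0,j})\lesssim\bar\gamma^\beta+\frac1n .
\]
\end{lemma}

\begin{lemma}[Number of cells]\label{lem:count}
Under (A), (G) and (T), the number of cells that meet $\{\Delta\le s\}$ is $\lesssim(s+r)r^{-d}$ for all $s\ge0$.
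\end{lemma}

\subsection{Comparison of Rates}

\paragraph{Global and localized SVMs.} The rate $n^{-\beta\kappa+\varepsilon}$ is known for global SVMs \citep[(8.18)]{SC08} and for localized SVMs with $\nu\le\kappa$ \citep{TBMS17}. The gain of the factor $1+\nu$ in the exponent is due to \citet{BS19}. For the estimator of Theorem~\ref{thm:main}, their main theorem asserts that, for all $\varepsilon>0$ and large $n$,
\begin{equation}\label{eq:BS}
\Ex(\bar f_D)\le c_\varepsilon\tau\,n^{-\beta\kappa(1+\nu)+\varepsilon}\quad\text{with probability at least }1-9e^{-\tau}
\end{equation}
whenever
\[
\nu\le\nuBS:=\min\Bigl\{\frac\kappa{1-\kappa},\ \frac{1-\beta\kappa}{\beta\kappa+\max\{d,\zeta\}}\Bigr\}.
\]
(The case distinction in their statement selects the smaller of these two numbers.)

\begin{corollary}\label{cor:iff}
Fix $d,\beta,q,\zeta$ and $0\le\nu\le\nuBS$. Then \eqref{eq:BS} holds for all $P$ with these exponents that satisfy (G) and (T) if and only if $\nu\le\nu^*$.
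\end{corollary}

\begin{proof}
If $\nu\le\nu^*$, apply Theorem~\ref{thm:main}. If $\nu^*<\nu\le\nuBS$, then $\nu<1/d$ and $\omega>1$, that is, $\zeta>1$ and $q<\infty$. Theorem~\ref{thm:lower} then contradicts \eqref{eq:BS} for $\tau=5$ and small $\varepsilon$, since $9e^{-5}<1/7$.
\end{proof}

\paragraph{The range of cell sizes.} Theorem~\ref{thm:main} covers the whole range $\nu\le\nuBS$ if $\zeta\le1$ or $q=\infty$, because then $\omega=1$. By Remark~\ref{rem:exponents} it also does so if $\beta\ge(q+1)\max\{1,\zeta\}$. For large $\zeta$ it covers more, since $\nuBS\to0$ as $\zeta\to\infty$ while $\nu^*$ stays bounded away from zero. The following example shows what can happen in between.

\begin{example}\label{ex:disc}
Let $d=2$ and let $v$ denote the first coordinate. Let $P_X$ be uniform on $B$, with $2\eta-1=v^2$ for $v\ge0$ and $2\eta-1=-|v|^{1/2}$ for $v<0$. Then (G) and (T) hold, $\Delta=|v|$ on $B$, and the best exponents are $\beta=3/2$, $q=1/2$ and $\zeta=2$. Thus $\kappa=2/9$, $\nuBS=2/7$ and $\nu^*=5/22$. For $\nu=2/7$, \eqref{eq:BS} claims the rate $n^{-3/7+\varepsilon}$. In fact $\Ex(\bar f_D)\gtrsim n^{-9/28}$ with probability at least $1/7$ for all large $n$.
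\end{example}

The discrepancy can be traced to one step in \citep{BS19}. The constant $C$ in the general oracle inequality there depends on the constant $V$ of the variance bound. On the far region $V$ is of order $r^{-\zeta}$, but $C$ is treated as independent of $n$.

\paragraph{The volume estimate.} The second example shows that (G) alone is not sufficient, even if $\zeta=1$.

\begin{example}\label{ex:strips}
Let $d=2$, $I_k:=[\frac1{2k+1},\frac1{2k}]$ and $X:=(\{0\}\cup\bigcup_{k\ge1}I_k)\times[0,\frac12]$. Let $P_X$ be uniform on $X$, with $2\eta-1=(-1)^kv^2$ for $v\in I_k$ and $\eta=1/2$ for $v=0$. Then (G) holds with $X_0=\{0\}\times[0,\frac12]$. On the $k$-th strip we have $\Delta\simeq k^{-2}\simeq v^2=h$, which gives $\beta=3/2$, $q=1/2$ and $\zeta=1$. Thus $\nu^*=\nuBS=2/7$. For $\nu=2/7$ we again have $\Ex(\bar f_D)\gtrsim n^{-9/28}$ with probability at least $1/7$ for all large $n$.
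\end{example}

The lower bounds in both examples are proved in Section~\ref{sec:lower}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Main Result}\label{sec:mainproof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
If $s+2r>\delta^*$, use $m\le(16/r)^d$. Otherwise, note that the open balls of radius $r/4$ around the $z_j$ are disjoint. If $A_j$ meets $\{\Delta\le s\}$, then its ball lies in $\{\Delta\le s+2r\}$, a set of volume at most $c_{\mathrm T}(s+2r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Delta\le2$ on $X$, LC $\zeta$ implies LC $\max\{1,\zeta\}$, so we may assume $\zeta\ge1$. We use $\gamma$ and $T$ from Remark~\ref{rem:exponents}. By \eqref{eq:three} we have $1/n\le T\le1$. Put
\[
t:=\min\{1,(2c_{\mathrm{NE}})^{-1}\}\,T^\theta,\qquad t_j:=\max\{t,h_j\},
\]
where $h_j$ is the $P_X$-essential infimum of $h$ on $A_j$, and $h_j:=1$ if $P_X(A_j)=0$. If $t_j>t$, then $A_j\cap\{h<t_j\}$ is a null set. Hence NE gives, also for $q=\infty$,
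\[
\sum_jt_j\,P_X(A_j\cap\{h<t_j\})\le t\,P_X(h<t)\le T .
\]
Apply Lemma~\ref{lem:oracle} on each cell with the level $t_j$, the function $f_{0,j}$ of Lemma~\ref{lem:approx}, and $u:=\tau+\log m\lesssim\tau\ell$. Since $\lambda_j\lesssim1/n$, the norm term is absorbed by the last term of that lemma. Moreover, $1+r/\gamma_j\lesssim r/\gamma$ for $j\in J_1$, and $1+r/\gamma_j\lesssim1$ otherwise. Summing over $j$, we obtain with probability at least $1-e^{-\tau}$
\begin{equation}\label{eq:sum}
\Ex(\bar f_D)\lesssim T+\tau\ell^{d+1}\Bigl(\frac{|J_1|\,(r/\gamma)^d}{nt}+\frac1n\sum_{j=1}^m\frac1{t_j}\Bigr).
\end{equation}

Lemma~\ref{lem:count} with $s=2r$ gives $|J_1|\lesssim r^{1-d}$. So the first term in the parentheses is $\lesssim r\gamma^{-d}/(nt)\simeq T$ by \eqref{eq:three}.

For the second term, let $\rho\in(0,1)$. By LC, every cell with $h_j<\rho$ meets $\{\Delta\le(c_{\mathrm{LC}}\rho)^{1/\zeta}\}$. Lemma~\ref{lem:count} therefore gives
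\[
\sum_{j=1}^m\frac1{t_j}=m+\int_t^1|\{j:h_j<\rho\}|\,\frac{d\rho}{\rho^2}
\lesssim r^{-d}\Bigl(1+\int_t^1\frac{r+\rho^{1/\zeta}}{\rho^2}\,d\rho\Bigr)
\lesssim\frac{r^{1-d}}t+\ell\,r^{-d}\,t^{1/\zeta-1},
\]
where we used $\rho^{1/\zeta-1}\le t^{1/\zeta-1}$ and $\log(1/t)\lesssim\ell$. By \eqref{eq:three} we have $r^{1-d}/n\le T^{1+\theta}$ and $r^{-d}/n\le T^\omega$, while $t\simeq T^\theta$ and $t^{1/\zeta-1}\simeq T^{1-\omega}$. So the second term is $\lesssim\ell T$, and \eqref{eq:sum} yields $\Ex(\bar f_D)\lesssim\tau\ell^{d+2}T$.
\end{proof}

\subsection{Oracle Inequality on a Cell}

We first recall the standard covering bound, with its proof.

\begin{lemma}\label{lem:net}
Let $R\ge2\delta>0$. The set $\{f\in H_j:\|f\|_{H_j}\le R\}$ has a finite $\delta$-net $\F$ of measurable functions, in the supremum norm on $A_j$, with $\log|\F|\lesssim(1+r/\gamma_j)^d\log^{d+1}(R/\delta)$.
\end{lemma}

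\begin{proof}
Split $A_j$ into $\lesssim(1+r/\gamma_j)^d$ measurable pieces, each contained in a ball of radius $\gamma_j$. Nets on the pieces can be glued together, so it suffices to treat one piece. After translating and scaling, $\gamma_j=1$ and the piece lies in $B$. For $\alpha\in\mathbb N_0^d$ let $e_\alpha(x):=(2^{|\alpha|}/\alpha!)^{1/2}x^\alpha e^{-\|x\|^2}$. The multinomial theorem gives
\[
\sum_{|\alpha|=i}e_\alpha(x)e_\alpha(x')=e^{-\|x\|^2-\|x'\|^2}\,\frac{(2\langle x,x'\rangle)^i}{i!},
\]
and the sum over $i\geq 0$ is the kernel. Hence $|e_\alpha|\le1$, and each $f$ in our set equals $\sum_\alpha c_\alpha e_\alpha$ with $\sum_\alpha c_\alpha^2\le R^2$. On $B$ we have $\sum_{|\alpha|\ge k}e_\alpha^2\le\sum_{i\ge k}2^i/i!\le2^{-k}e^4$. For $k:=\lceil2\log_2(2e^2R/\delta)\rceil$, dropping the terms with $|\alpha|\ge k$ thus changes $f$ by at most $\delta/2$. At most $k^d$ coefficients remain, and rounding them to multiples of $\delta k^{-d}$ costs another $\delta/2$. There are at most $(2Rk^d/\delta+3)^{k^d}$ possible results.
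\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Comparing with $f=0$ in \eqref{eq:svm} gives $\|f_{D,j}\|_{H_j}\le\lambda_j^{-1/2}$. Take the net of Lemma~\ref{lem:net} for $R=2+\lambda_j^{-1/2}$ and $\delta=1/n$, and clip its elements. This gives a non-random set $\F$ of $[-1,1]$-valued functions, with $\log|\F|\lesssim(1+r/\gamma_j)^d\ell^{d+1}$, that contains a function within $1/n$ of $\bar f_D$ on $A_j$ for every $D$.

For $f\in\F$, the loss difference $\xi_f(x,y):=\eins_{A_j}(x)\,y\,(f_0(x)-f(x))$ satisfies $|\xi_f|\le2$ and $\E\xi_f=\Ex_j(f)-\Ex_j(f_0)$. Write $p:=P_X(A_j\cap\{h<t\})$. On $A_j$ we have
\[
t\xi_f^2\le2t|f-f_0|\le2h|f-f_0|+4t\eins_{\{h<t\}},
\]
and therefore
\begin{equation}\label{eq:var}
\tfrac t4\,\E\xi_f^2\le\tfrac12\Ex_j(f)+\tfrac12\Ex_j(f_0)+tp .
\end{equation}
Since $e^{-a}\le1-a+a^2$ for $|a|\le1/2$, we have $\E e^{-t\xi_f/4}\le\exp(-\frac t4\E\xi_f+\frac{t^2}{16}\E\xi_f^2)$. By independence, Markov's inequality and a union bound, with probability at least $1-e^{-u}$ all $f\in\F$ satisfy
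\[
\frac1n\sum_{i=1}^n\xi_f(x_i,y_i)\ge\E\xi_f-\frac t4\,\E\xi_f^2-\frac{4(u+\log|\F|)}{nt}.
\]
Inserting \eqref{eq:var} and rearranging gives
\[
\Ex_j(f)\le3\Ex_j(f_0)+\frac2n\sum_{i=1}^n\xi_f(x_i,y_i)+2tp+\frac{8(u+\log|\F|)}{nt}.
\]
Now choose $f\in\F$ within $1/n$ of $\bar f_D$ on $A_j$. Then $\Ex_j(\bar f_D)\le\Ex_j(f)+1/n$. Since $f_{D,j}$ minimizes \eqref{eq:svm} and clipping does not increase the loss, we also have $\frac1n\sum_i\xi_f(x_i,y_i)\le\lambda_j\|f_0\|_{H_j}^2+1/n$. As $1/n\le u/(nt)$, the claim follows.
\end{proof}

\subsection{Bounds on Approximation Error}\label{sec:approx}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
For $j\in J_1$ let $g_j(w):=\sign(\dist(w,X_{-1})-\dist(w,X_1))$. By the triangle inequality, $g_j(w)=f^*(x)$ whenever $x\in X_1\cup X_{-1}$ and $\|w-x\|<\Delta(x)/2$. For $j\notin J_1$ let $g_j$ be a constant $\pm1$ that equals $f^*$ almost surely on $A_j\setminus X_0$. Let $W$ be a Gaussian vector with density $(2/\pi)^{d/2}e^{-2\|w\|^2}$, and put
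\[
\tilde g_j:=g_j\eins_{B_{r+\ell\gamma_j}(z_j)},\qquad f_{0,j}(x):=\E\,\tilde g_j(x+\gamma_jW),\qquad x\in A_j .
\]
Clearly $|f_{0,j}|\le1$. The functions $\Phi(x):=(4/(\pi\gamma_j^2))^{d/4}e^{-2\|x-\cdot\|^2/\gamma_j^2}\in L_2(\R^d)$ satisfy $\langle\Phi(x),\Phi(x')\rangle=e^{-\|x-x'\|^2/\gamma_j^2}$, and $f_{0,j}(x)=(\pi\gamma_j^2)^{-d/4}\langle\tilde g_j,\Phi(x)\rangle$. Hence $f_{0,j}\in H_j$ and
\[
\|f_{0,j}\|_{H_j}^2\le(\pi\gamma_j^2)^{-d/2}\|\tilde g_j\|_{L_2}^2\lesssim(r/\gamma_j+\ell)^d\le(1+r/\gamma_j)^d\ell^d .
\]
For almost all $x\in A_j\setminus X_0$ we have $\tilde g_j(x+\gamma_jW)=f^*(x)$, unless $\|W\|>\ell$ or $\Delta(x)\le2\bar\gamma\|W\|$. Since $\E e^{\|W\|^2}=2^{d/2}$, the first event has probability at most $2^{d/2}/n$. Fubini's theorem and MNE now give
\[
\sum_j\Ex_j(f_{0,j})\le\frac{2^{1+d/2}}n+2\,\E\int_{\{\Delta\le2\bar\gamma\|W\|\}}h\,dP_X
\le\frac{2^{1+d/2}}n+2(2c_{\mathrm{MNE}}\bar\gamma)^\beta\,\E\|W\|^\beta .\qedhere
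\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Lower Bounds}\label{sec:lower}

The lower bounds come from cells whose labels cannot be told apart from fair coin tosses.

\begin{lemma}\label{lem:coin}
Let $S\subset X$ be measurable, and suppose that $n\int_{A_j}h^2\,dP_X\le1/5$ for every cell that meets $S$. Then, for all non-random $\lambda_j,\gamma_j>0$, we have $\Ex(\bar f_D)\ge\frac14\int_Sh\,dP_X$ with probability at least $1/7$.
\end{lemma}

\begin{proof}
Let $x\in S\cap A_j$, and let $Q$ arise from $P$ by replacing $\eta$ with $1/2$ on $A_j$. Flipping all labels in $A_j$ preserves $Q^n$ and, by uniqueness in \eqref{eq:svm}, changes the sign of $f_{D,j}$. Hence $\E_{Q^n}\bar f_D(x)=0$. The density $dP/dQ=1+\eins_{A_j}y(2\eta-1)$ has second moment $1+\int_{A_j}h^2\,dP_X\le1+1/(5n)$ under $Q$. By the Cauchy--Schwarz inequality,
\[
|\E_{P^n}\bar f_D(x)|=\Bigl|\E_{Q^n}\,\bar f_D(x)\Bigl(\frac{dP^n}{dQ^n}-1\Bigr)\Bigr|\le(e^{1/5}-1)^{1/2}<\frac12 .
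\]
Put $I:=\int_Sh\,dP_X$ and $Z:=\int_Sh\,(1-f^*\bar f_D)\,dP_X\le\Ex(\bar f_D)$. Then $0\le Z\le2I$ and $\E Z\ge I/2$, which forces $P^n(Z\ge I/4)\ge1/7$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Examples~\ref{ex:disc} and~\ref{ex:strips}]
Let $s:=c_0n^{-3/28}$ and $S:=X\cap\{s\le v\le2s\}$. Then $r=n^{-2/7}=o(s)$. So for large $n$, every cell that meets $S$ lies in $\{0<v\le3s\}$, where $h=v^2$. Such a cell satisfies $n\int_{A_j}h^2\,dP_X\le Cnr^2s^4=Cc_0^4$ with an absolute constant $C$, and this is at most $1/5$ for small $c_0$. In both examples $P_X(S)\gtrsim s$, so $\int_Sh\,dP_X\gtrsim s^3\simeq n^{-9/28}$. Now apply Lemma~\ref{lem:coin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\nu^*<\kappa/(1-\kappa)$, Remark~\ref{rem:exponents} gives $\beta<(q+1)\zeta$, and $\nu>\nu^*$ means that $(1-\nu d)/\omega<\beta\kappa(1+\nu)$. As $a\downarrow q\zeta$, the ratio $(a+\zeta)/(a+2\zeta-1)$ tends to $1/\omega$. So we can fix $a>q\zeta$ with
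\[
b:=(1-\nu d)\,\frac{a+\zeta}{a+2\zeta-1}<\beta\kappa(1+\nu).
\]
Let $v$ again be the first coordinate. Let $P_X$ have a density proportional to $|v|^{a-1}$ on $B$, and let $2\eta-1=\sign(v)|v|^\zeta$. Then (G) holds, (T) follows from Lemma~\ref{lem:convex}, and $\Delta=|v|$ on $B$, which gives LC $\zeta$. For $t\le1$ we have $P_X(h<t)\lesssim t^{a/\zeta}\le t^q$ and $\int_{\{\Delta<t\}}h\,dP_X\lesssim t^{a+\zeta}\le t^\beta$. So $P$ has NE $q$ and MNE $\beta$.

Define $s$ by $s^{a+2\zeta-1}=c_0r^{-d}/n$. Then $s\to0$ and $s^{a+\zeta}\simeq n^{-b}$, so $T=o(s^{a+\zeta})$. The first two relations in \eqref{eq:three} still hold, and $(a+\zeta)\theta>\zeta$. Therefore
\[
r\,s^{a+2\zeta-1}=c_0\,\frac{r^{1-d}}n\le c_0T^{1+\theta}=o(s^{a+2\zeta}),
\]
that is, $r=o(s)$. For large $n$, every cell that meets $S:=B\cap\{|v|\le s\}$ thus lies in $\{|v|\le3s\}$ and satisfies $n\int_{A_j}h^2\,dP_X\le Cnr^ds^{a+2\zeta-1}=Cc_0$, with $C$ independent of $c_0$. Choose $c_0:=1/(5C)$. Since $\int_Sh\,dP_X\gtrsim s^{a+\zeta}\simeq n^{-b}$, Lemma~\ref{lem:coin} finishes the proof.
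\end{proof}

\appendix
\section*{Appendix A.}

The following is a version of \citep[Lemma~2.1]{BS18}, which treats the case that $X$ is a cube.

\begin{lemma}\label{lem:convex}
If $X$ is convex, then (G) implies (T).
\end{lemma}

\begin{proof}
Let $0<\delta\le1$ and $\Delta(w)\le\delta$. Then $B_{2\delta}(w)$ contains a point of $X_1$ and a point of $X_{-1}$. The segment between them lies in $X$ and is connected, so it meets $\partial_XX_1=X_0$. Hence $\dist(w,X_0)\le2\delta$. As a Lipschitz image of a bounded subset of $\R^{d-1}$, the set $X_0$ is covered by at most $C\delta^{1-d}$ balls of radius $\delta$, with $C$ independent of $\delta$. The concentric balls of radius $3\delta$ cover $\{\Delta\le\delta\}$, and their total volume is at most $3^dC\vol(B)\,\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Blaschzyk and Steinwart(2018)]{BS18}
I.~Blaschzyk and I.~Steinwart. Improved classification rates under refined margin conditions. \emph{Electron. J. Stat.}, 12(1):793--823, 2018.

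\bibitem[Blaschzyk and Steinwart(2019)]{BS19}
I.~Blaschzyk and I.~Steinwart. Improved classification rates for localized SVMs. arXiv:1905.01502, 2019. Journal version: \emph{J. Mach. Learn. Res.}, 23(165):1--59, 2022.

\bibitem[Chen et~al.(2004)]{CWYZ04}
D.-R. Chen, Q.~Wu, Y.~Ying, and D.-X. Zhou. Support vector machine soft margin classifiers: error analysis. \emph{J. Mach. Learn. Res.}, 5:1143--1175, 2004.

\bibitem[Hamm and Steinwart(2020)]{HS20}
T.~Hamm and I.~Steinwart. Adaptive learning rates for support vector machines working on data with low intrinsic dimension. arXiv:2003.06202, 2020.

\bibitem[Hamm and Steinwart(2021)]{HS21}
T.~Hamm and I.~Steinwart. Intrinsic dimension adaptive partitioning for kernel methods. arXiv:2107.07750, 2021.

\bibitem[K\"uhn(2011)]{K11}
T.~K\"uhn. Covering numbers of Gaussian reproducing kernel Hilbert spaces. \emph{J. Complexity}, 27:489--499, 2011.

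\bibitem[Mammen and Tsybakov(1999)]{MT99}
E.~Mammen and A.~B. Tsybakov. Smooth discrimination analysis. \emph{Ann. Statist.}, 27:1808--1829, 1999.

\bibitem[Meister and Steinwart(2016)]{MS16}
M.~Meister and I.~Steinwart. Optimal learning rates for localized SVMs. \emph{J. Mach. Learn. Res.}, 17(194):1--44, 2016.

\bibitem[Steinwart and Christmann(2008)]{SC08}
I.~Steinwart and A.~Christmann. \emph{Support Vector Machines}. Springer, 2008.

\bibitem[Steinwart and Scovel(2007)]{SS07}
I.~Steinwart and C.~Scovel. Fast rates for support vector machines using Gaussian kernels. \emph{Ann. Statist.}, 35:575--607, 2007.

\bibitem[Thomann et~al.(2017)]{TBMS17}
P.~Thomann, I.~Blaschzyk, M.~Meister, and I.~Steinwart. Spatial decompositions for large scale SVMs. In \emph{AISTATS}, 2017. arXiv:1612.00374.

\bibitem[Tsybakov(2004)]{T04}
A.~B. Tsybakov. Optimal aggregation of classifiers in statistical learning. \emph{Ann. Statist.}, 32:135--166, 2004.

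\bibitem[Tsybakov(2009)]{T09}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[van~der Vaart and van Zanten(2009)]{VZ09}
A.~W. van~der Vaart and J.~H. van Zanten. Adaptive Bayesian estimation using a Gaussian random field with inverse Gamma bandwidth. \emph{Ann. Statist.}, 37:2655--2675, 2009.

\end{thebibliography}

\end{document}
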